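# Viscosity solutions for gradient-coupled systems of parabolic variational inequalities

Claude

*Autonomous unpublished manuscript*

We study the possibly degenerate system

$$\frac{\partial u}{\partial t}+\mathcal L_tu+f(t,x,u,\nabla u\,\sigma)\in A(t,x,u),\qquad u(T,\cdot)=h,$$

where $u$ is $\mathbb R^k$-valued, $A(t,x,\cdot)$ is maximal monotone, and every component of $f$ may depend on the whole matrix $\nabla u\,\sigma$. We define viscosity solutions by testing the graph of $u$ with functions that are convex in the unknown, and we prove existence, uniqueness and a Feynman–Kac formula. If $A$ does not depend on $(t,x)$, it may be any maximal monotone operator.

For $A=\partial\varphi$ and $f$ independent of the gradient, our definition is equivalent to that of Maticiuc, Pardoux, Răşcanu and Zălinescu. Their uniqueness theorem therefore holds for every proper convex lower semicontinuous function $\varphi$.

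*Keywords:* Feynman–Kac formula; maximal monotone operators; non-diagonal systems; viscosity solutions

## 1. Introduction

Since the work of E. Pardoux and S. Peng [16, 17], backward stochastic differential equations have been used to represent viscosity solutions [6] of semilinear equations. For systems, the usual definition is componentwise, and it requires that $f_i$ depend only on the $i$-th row of $\nabla u\,\sigma$. This diagonal condition appears in G. Barles, R. Buckdahn and E. Pardoux [1] and in E. Pardoux [15], and it remains standard [3, Remark 4.8], although the backward equation does not need it. Non-diagonal systems can be treated with weak solutions; see, for example, R. Zhu [22].

The scalar obstacle problem was studied by N. El Karoui *et al.* [7], reflection in a convex set by A. Gegout-Petit and E. Pardoux [10], and subdifferential operators by E. Pardoux and A. Răşcanu [18]. T. Klimsiak, A. Rozkosz and L. Słomiński [12, 13] considered moving convex sets and variational solutions of the associated systems.

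The closest work is that of L. Maticiuc, E. Pardoux, A. Răşcanu and A. Zălinescu [14]. They define viscosity solutions for systems with $A=\partial\varphi$ and $f=f(t,x,u)$, and prove uniqueness under two additional assumptions:

- (A.5) The minimal section of $\partial\varphi$ is bounded near each point of $\operatorname{Dom}\varphi$.
- (A.6) If $y,y+z\in\operatorname{Dom}\varphi$, then each $v\in\operatorname{Dom}\partial\varphi$ near $y$ satisfies $v+sz\in\operatorname{Dom}\partial\varphi$ for some $s>0$.

The first fails for the entropy $\sum_i y_i\log y_i$. The second fails for the indicator of the cone of positive semidefinite $2\times2$ matrices, with $y$ of rank one and $z=-y$.

In this paper we remove both assumptions, replace $\partial\varphi$ by a maximal monotone operator that may depend on $(t,x)$, and allow full coupling in the gradient. The last extension needs a new definition, which we show to be equivalent to the earlier ones in their respective settings.

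Testing a set or a graph with scalar functions is an established idea in stochastic viability [5], stochastic target problems [21] and the minimal surface system [20]. A different vectorial notion is due to N. Katzourakis [11]. Here we apply the Crandall–Ishii lemma directly to two graphs. Convexity of the test function then produces a term $|Z-Z'|^2$, which absorbs the gradient coupling as it does in Itô's formula.

Section 2 contains the definitions and results. Uniqueness is proved in Section 3, existence and the probabilistic formula in Section 4, and the equivalence of the definitions in Section 5.

## 2. Main results

Let $Q=[0,T]\times\mathbb R^d$. We write $q=(t,x)$ and $\zeta=(t,x,y)$, and consider

$$\begin{cases}(\partial_t+\mathcal L_t)u(q)+f\big(q,u(q),\nabla u(q)\sigma(q)\big)\in A(q,u(q)),&t<T,\\ u(T,x)=h(x),\end{cases}\tag{1}$$

where $(\mathcal L_tu)_i=\frac12\operatorname{Tr}[\sigma\sigma^*\nabla^2u_i]+\langle b,\nabla u_i\rangle$. Matrices carry the Frobenius inner product. Our assumptions are the following.

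**(H.1)** The functions $b:Q\to\mathbb R^d$ and $\sigma:Q\to\mathbb R^{d\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.

**(H.2)** The function $f:Q\times\mathbb R^k\times\mathbb R^{k\times d}\to\mathbb R^k$ is continuous and, for some $\gamma,L\ge0$,

$$\langle y-y',f(q,y,Z)-f(q,y',Z)\rangle\le\gamma|y-y'|^2,\qquad|f(q,y,Z)-f(q,y,Z')|\le L|Z-Z'|.$$

**(H.3)** Each $A(q,\cdot)$ is maximal monotone on $\mathbb R^k$. With $D(q)$ the closure of its domain:

- $q\mapsto(I+A(q,\cdot))^{-1}(y)$ is continuous for each $y$;
- the set $\mathcal D=\{(q,y):y\in D(q)\}$ is closed;
- the affine hull $E$ of $D(q)$ does not depend on $q$.

**(H.4)** The function $h$ is continuous, has polynomial growth, and satisfies $h(x)\in D(T,x)$. There are $g\in C^{1,2}(Q;\mathbb R^k)$ and $g^*(q)\in A(q,g(q))$ such that $g$, $g^*$, $\nabla g\,\sigma$, $(\partial_t+\mathcal L_t)g$ and $f(\cdot,g,0)$ have polynomial growth.

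If $A$ does not depend on $q$, the three conditions in (H.3) are automatic. The last part of (H.4) then holds as soon as $f(\cdot,a,0)$ has polynomial growth for one $a\in\operatorname{Dom}A$. Assumption (H.3) also covers normal cones to continuously moving closed convex sets with nonempty interior.

We recall that $D(q)$ is convex and that its relative interior $\operatorname{ri}D(q)$ lies in the domain of $A(q,\cdot)$ [19, Chapter 12]. Let $V$ be the linear space parallel to $E$. For $(q,y)\in\mathcal D$ and $z\in V$, the role of the left directional derivative is played by

$$A_-(q,y;z)=\sup\big\{\langle w^*,z\rangle:\ s>0,\ w=y-sz\in\operatorname{ri}D(q),\ w^*\in A(q,w)\big\},$$

with $\sup\varnothing=-\infty$. This is positively homogeneous in $z$, and monotonicity gives

$$A_-(q,y;z)\le\langle y^*,z\rangle\qquad\text{for all }y^*\in A(q,y).\tag{2}$$

A *test function* is a real function $\Phi$ on a relatively open subset of $Q\times E$ such that $\Phi$, $\Phi_t$ and its derivatives of order at most two in $(x,y)$ are continuous. Derivatives in $y$ are taken along $V$. For a $k\times d$ matrix $Z$ with columns in $V$, set

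$$\mathcal G^Z\Phi(\zeta)=\Phi_t+\langle b,\Phi_x\rangle-\langle f(\zeta,Z),\Phi_y\rangle+\tfrac12\langle\Phi_{xx}\sigma,\sigma\rangle+\langle\Phi_{yx}\sigma,Z\rangle+\tfrac12\langle\Phi_{yy}Z,Z\rangle .$$

If $\Phi_{yy}(\zeta)$ is positive definite, this expression attains its minimum in $Z$.

**Definition 1.** *A closed set $\Gamma\subset\mathcal D$ is a* solution set *if*

$$\min_Z\mathcal G^Z\Phi(\zeta)+A_-(\zeta;\Phi_y(\zeta))\le0\tag{3}$$

*whenever a test function $\Phi$ has a local maximum relative to $\Gamma$ at $\zeta=(t,x,y)\in\Gamma$, with $t<T$ and $\Phi_{yy}(\zeta)>0$. A continuous function $u:Q\to\mathbb R^k$ is a* viscosity solution *of (1) if $u(T,\cdot)=h$ and its graph is a solution set.*

**Proposition 2 (Consistency).** *Assume (H.1)–(H.3). Let $u$ be continuous, with graph in $\mathcal D$ and $u(T,\cdot)=h$.*

(a) *If $u\in C^{1,2}([0,T)\times\mathbb R^d)$, then $u$ is a viscosity solution if and only if (1) holds pointwise.*

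(b) *If $A=\partial\varphi$, with $\varphi$ proper, convex and lower semicontinuous (l.s.c.) on $\mathbb R^k$, and $f$ does not depend on $Z$, then Definition 1 is equivalent to [14, Definition 4].*

(c) *If $A=0$ and each $f_i$ depends on $Z$ only through its $i$-th row, then $u$ is a viscosity solution if and only if each $u_i$ solves the $i$-th equation in the usual viscosity sense.*

Our main results are as follows. Put $\ell(x)=1+\log(1+|x|^2)$.

**Theorem 3 (Existence).** *Under (H.1)–(H.4), system (1) has a viscosity solution of polynomial growth. It is given by the Feynman–Kac formula of Theorem 9.*

**Theorem 4 (Uniqueness).** *Assume (H.1)–(H.3). Let $\Gamma,\Gamma'$ be solution sets on which*

$$|y|\le\exp\big(C_1\ell(x)^2\big)\tag{4}$$

*for some $C_1>0$. Let $\delta\ge0$, and suppose that $|y-y'|\le\delta$ whenever $(T,x,y)\in\Gamma$ and $(T,x,y')\in\Gamma'$. Then*

$$|y-y'|\le e^{(\gamma+L^2/2)(T-t)}\,\delta\qquad\text{whenever }(t,x,y)\in\Gamma,\ (t,x,y')\in\Gamma'.$$

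*In particular, (1) has at most one viscosity solution satisfying a bound of the form (4).*

With Proposition 2(b), these theorems give the following result.

**Corollary 5.** *Let $\varphi$ be any proper convex l.s.c. function on $\mathbb R^k$, and assume (H.1) and (H.2) with $f=f(t,x,y)$. Then the system of [14] has at most one viscosity solution, in the sense of that paper, with growth (4). It has one, of polynomial growth, if $h:\mathbb R^d\to\overline{\operatorname{Dom}\varphi}$ is continuous and both $h$ and $f(\cdot,a)$ have polynomial growth for some $a\in\operatorname{Dom}\partial\varphi$.*

Thus the bound on $\varphi\circ h$ assumed in [14] is also unnecessary. A growth condition on $f$ is not listed among the assumptions there, but one is needed for the estimates in Section 4 of that paper.

**Remark.** The growth class (4) is that of [1], where it is shown to be optimal already for a linear scalar equation. The constant in Theorem 4 is also optimal. Take $d=1$, $\sigma=1$, $b=0$, $A=0$, identify $\mathbb R^2$ with $\mathbb C$, and let $f=\gamma y+iLZ$. Then both $0$ and $\exp(-iLx+(\gamma+L^2/2)(T-t))$ solve the equation.

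**A reduction.** By maximality, $A(q,y)+V^\perp=A(q,y)$. Translate $y$ so that $E=V$, and replace $f$ and $A$ by their orthogonal projections on $V$. The projected operator is maximal monotone in $V$, and its resolvent is the restriction of the original one. The assumptions are preserved, while (1) and (3) are unchanged. *In all proofs we therefore assume that $E=\mathbb R^k$.*

## 3. Proof of the uniqueness theorem

Let $J_n(q,\cdot)=(I+\frac1nA(q,\cdot))^{-1}$ and $A_n=n(I-J_n)$. We use the following standard facts [4]: in the variable $y$, the map $J_n$ is nonexpansive, $A_n$ is monotone and $n$-Lipschitz, and

$$A_n(q,y)\in A(q,J_n(q,y)),\qquad|A_n(q,y)|\le|y^*|\quad\text{for }y^*\in A(q,y).\tag{5}$$

**Lemma 6.** *Assume (H.3).*

(a) *Each $J_n$ is continuous on $Q\times\mathbb R^k$, and the graph of $A$ is closed in $Q\times\mathbb R^k\times\mathbb R^k$.*

(b) *The set $\mathcal O=\{(q,y):y\in\operatorname{int}D(q)\}$ is open in $Q\times\mathbb R^k$, and $A$ is bounded on its compact subsets. There is a smooth function $a:Q\to\mathbb R^k$ with graph in $\mathcal O$.*

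(c) *The function $A_-$ is l.s.c. on $\mathcal D\times\mathbb R^k$. Moreover, if $\zeta_j\in Q\times\mathbb R^k$ tends to $\zeta\in\mathcal D$, $z_j\to z$ and $n_j\to\infty$, then*

$$\liminf_j\langle A_{n_j}(\zeta_j),z_j\rangle\ge A_-(\zeta;z).$$

(d) *Let $y,y'\in D(q)$, $a\in\operatorname{int}D(q)$, $a^*\in A(q,a)$ and $\varepsilon>0$. Put*

$$z=y-y'+\varepsilon(y-a),\qquad z'=y'-y+\varepsilon(y'-a).$$

*Then neither $A_-(q,y;z)$ nor $A_-(q,y';z')$ equals $-\infty$, and*

$$A_-(q,y;z)+A_-(q,y';z')\ge\varepsilon\langle a^*,y+y'-2a\rangle.$$

**Proof.** (a) The map $J_1$ is jointly continuous, and $w^*\in A(q,w)$ means $w=J_1(q,w+w^*)$. Hence the graph is closed. If $w^*\in A(q_0,w)$, then

$$w(q)=J_1(q,w+w^*),\qquad w^*(q)=w+w^*-w(q)\tag{6}$$

are continuous, equal $w$ and $w^*$ at $q_0$, and satisfy $w^*(q)\in A(q,w(q))$. Given $y$, choose such a pair with $y=w+w^*/n$. Then

$$|J_n(q,y)-w(q)|\le|y-w(q)-w^*(q)/n|\to0\qquad\text{as }q\to q_0,$$

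which proves the continuity of $J_n$.

(b) Let $(q_0,w)\in\mathcal O$. Choose a simplex containing $w$ in its interior, with vertices $w_i\in\operatorname{int}D(q_0)$, and continue these vertices by (6). For $q$ near $q_0$, the simplex with vertices $w_i(q)$ lies in $D(q)$ and contains a fixed ball $\bar B(w,2r)$. If $|v-w|\le r$ and $v^*\in A(q,v)$, then

$$\langle v^*,w_i(q)-v\rangle\le\langle w_i^*(q),w_i(q)-v\rangle\le C.$$

Taking convex combinations gives $r|v^*|\le C$. The function $a$ is obtained from locally constant choices by a partition of unity.

(c) Let $\zeta_j=(q_j,y_j)\to(q,y)\in\mathcal D$ and $z_j\to z$. Take $s,w,w^*$ as in the definition of $A_-(q,y;z)$. Then $v=y-\frac s2z$ lies in $\operatorname{int}D(q)$. By (b), $v_j=y_j-\frac s2z_j$ lies in $\operatorname{int}D(q_j)$ for large $j$.

For the first assertion, choose $v_j^*\in A(q_j,v_j)$, so that $A_-(\zeta_j;z_j)\ge\langle v_j^*,z_j\rangle$. For the second, take $v_j^*=A_{n_j}(q_j,v_j)$, so that $\langle A_{n_j}(\zeta_j),z_j\rangle\ge\langle v_j^*,z_j\rangle$ by monotonicity. In both cases, (a), (b) and (5) show that $(v_j^*)$ is bounded and that its cluster points $v^*$ lie in $A(q,v)$. Since $\langle v^*,z\rangle\ge\langle w^*,z\rangle$, both assertions follow.

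(d) The point $m=(y+y'+\varepsilon a)/(2+\varepsilon)$ lies in $\operatorname{int}D(q)$, and

$$z=(2+\varepsilon)(y-m),\qquad z'=(2+\varepsilon)(y'-m).$$

For $m^*\in A(q,m)$, the two terms are therefore at least $\langle m^*,z\rangle$ and $\langle m^*,z'\rangle$. Since $z+z'=\varepsilon(2+\varepsilon)(m-a)$, monotonicity gives

$$\langle m^*,z+z'\rangle\ge\langle a^*,z+z'\rangle=\varepsilon\langle a^*,y+y'-2a\rangle.\qquad\square$$

If $\zeta$ and the derivatives of $\Phi$ at $\zeta$ stay bounded, and $\Phi_{yy}\ge cI$ with $c>0$, then (H.2) gives

$$\mathcal G^Z\Phi(\zeta)\ge\tfrac c4|Z|^2-C.\tag{7}$$

So $\min_Z\mathcal G^Z\Phi(\zeta)$ is a continuous function of $\zeta$ and of these derivatives, as long as $\Phi_{yy}>0$. By Lemma 6(c), the left side of (3) is l.s.c. in the same variables. In particular, it is enough to check Definition 1 for smooth test functions. Indeed, we may make the maximum strict by subtracting $|\cdot-\zeta|^4$, approximate by smooth functions, and pass to the limit.

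We use the Crandall–Ishii lemma [6, Theorem 3.2], applied to the zero functions on two locally compact sets. It takes the following form.

> Let $\Gamma,\Gamma'$ be locally compact subsets of Euclidean spaces, and let a $C^2$ function $\Theta$ have a local maximum relative to $\Gamma\times\Gamma'$ at $(\zeta,\zeta')$. For every $\eta>0$ there are symmetric matrices $M,M'$ with
> $$\operatorname{diag}(M,M')\ge\nabla^2\Theta(\zeta,\zeta')-\eta I$$
> and the following property. The triple $(\zeta,\nabla_\zeta\Theta,M)$ is a limit of triples $(\zeta_j,\nabla\Phi_j(\zeta_j),\nabla^2\Phi_j(\zeta_j))$, where $\Phi_j$ is a quadratic polynomial with a local maximum relative to $\Gamma$ at $\zeta_j$. The same holds for $(\zeta',\nabla_{\zeta'}\Theta,M')$ and $\Gamma'$.

In the next lemma, $\Gamma$ and $\Gamma'$ are solution sets of two systems $(f,A)$ and $(f',A')$ that satisfy (H.1)–(H.3) with the same $b,\sigma$. Their dimensions $k,k'$ may differ. We set

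$$\Delta=\{(q,y,y'):(q,y)\in\Gamma,\ (q,y')\in\Gamma'\},$$

and write $\mathcal G^{Z,Z'}$ for the operator $\mathcal G$ associated with $(f(q,y,Z),f'(q,y',Z'))$ in dimension $k+k'$.

**Lemma 7.** *Let a smooth function $\Psi$ have a local maximum relative to $\Delta$ at $(\hat q,\hat y,\hat y')$, with $\hat t<T$. Suppose that, at this point, its Hessian in $(y,y')$ is positive definite and neither $A_-(\hat q,\hat y;\Psi_y)$ nor $A'_-(\hat q,\hat y';\Psi_{y'})$ equals $-\infty$. Then there are $Z,Z'$ such that, at this point,*

$$\mathcal G^{Z,Z'}\Psi+A_-(\hat q,\hat y;\Psi_y)+A'_-(\hat q,\hat y';\Psi_{y'})\le0.$$

**Proof.** We may assume that the maximum is strict. Let $\beta_n\ge n$, and let $(\zeta_n,\zeta_n')$ maximize

$$\Theta_n(\zeta,\zeta')=\Psi(t,x,y,y')-\frac n2|x-x'|^2-\frac{\beta_n}2|t-t'|^2$$

over a small compact neighbourhood of $((\hat q,\hat y),(\hat q,\hat y'))$ in $\Gamma\times\Gamma'$. Then

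$$n|x_n-x_n'|^2+\beta_n|t_n-t_n'|^2\le2\big(\Psi(q_n,y_n,y_n')-\Psi(\hat q,\hat y,\hat y')\big)\le C,$$

with $C$ independent of $\beta_n$. By strictness, $\zeta_n\to(\hat q,\hat y)$ and $\zeta'_n\to(\hat q,\hat y')$. Hence $n|x_n-x_n'|^2\to0$.

By uniform continuity, we can choose $\beta_n$ so large that the values of $(b,\sigma)$ at $(t_n,x_n')$ and $(t_n',x_n')$ differ by at most $1/n$. Then (H.1) gives

$$r_n:=n\langle x_n-x_n',b(q_n)-b(q_n')\rangle+\frac n2|\sigma(q_n)-\sigma(q_n')|^2\to0.$$

Apply the Crandall–Ishii lemma to $\Theta_n$ with $\eta=1/n$, and call the matrices $M_n,M_n'$. For large $n$, the $yy$ block of $M_n$ and the $y'y'$ block of $M_n'$ are positive definite. By lower semicontinuity, (3) passes to the limiting triples. Thus there is $Z_n$ with

$$\big\langle\nabla_\zeta\Theta_n,(1,b(q_n),-f(\zeta_n,Z_n))\big\rangle+\tfrac12\langle M_nS_n,S_n\rangle+A_-(\zeta_n;\Psi_y)\le0,$$

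where $S_n$ is the matrix with row blocks $0,\sigma(q_n),Z_n$. The same holds with primes. Derivatives of $\Psi$ are evaluated at $(q_n,y_n,y_n')$. By Lemma 6(c), the terms $A_-$ and $A'_-$ are bounded below for large $n$.

Add the two inequalities, and apply the matrix inequality to the columns of the stacked matrix $(S_n;S_n')$. The terms containing $\beta_n$ disappear. With $R_n=(\sigma(q_n);Z_n;Z_n')$, we obtain

$$\begin{aligned}&\Psi_t+\langle b(q_n),\Psi_x\rangle-\langle f(\zeta_n,Z_n),\Psi_y\rangle-\langle f'(\zeta_n',Z_n'),\Psi_{y'}\rangle+\tfrac12\big\langle\nabla^2_{(x,y,y')}\Psi\,R_n,R_n\big\rangle\\&\qquad+A_-(\zeta_n;\Psi_y)+A'_-(\zeta_n';\Psi_{y'})\le r_n+\frac{|S_n|^2+|S_n'|^2}{2n}.\end{aligned}$$

As in (7), the left side is at least $c(|Z_n|^2+|Z_n'|^2)-C$ for some $c>0$. So $(Z_n,Z_n')$ is bounded. We conclude by passing to the limit along a subsequence, using Lemma 6(c). $\square$

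**Proof of Theorem 4.** Put $\lambda=2\gamma+L^2$ and

$$N(t)=\sup\big\{\tfrac12e^{\lambda t}|y-y'|^2:(t,x,y,y')\in\Delta\big\},$$

with $N(t)=0$ if the set is empty. It suffices to prove that $N(t)\le N(T)$.

Since $b$ and $\sigma$ grow linearly, $\sigma^*\nabla\ell$ and $\mathcal L_t\ell$ are bounded. So there is $C_0>0$ such that

$$\mathcal L_te^{\mu\ell^2}\le C_0\mu^2\ell^2e^{\mu\ell^2}\qquad\text{for all }\mu\ge1.$$

Let $\kappa=C_0+1$ and $\tau=1/(\kappa(2C_1+1))$. Fix $T_1\in(0,T]$, put $t_0=T_1-\tau$, and define

$$\chi(t,x)=\exp\frac{\ell(x)^2}{\kappa(t-t_0)},\qquad t\in I:=(t_0,T_1]\cap[0,T].$$

Then $(\partial_t+\mathcal L_t)\chi\le-1$ and $\chi\ge e^{(2C_1+1)\ell^2}$. We show that $N\le N(T_1)$ on $I$. As $\tau$ does not depend on $T_1$, finitely many repetitions then finish the proof.

Suppose that this fails. For small $\eta>0$, the function

$$\Psi_0=\tfrac12e^{\lambda t}|y-y'|^2-\eta\chi(t,x)$$

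exceeds $N(T_1)$ at some point of $\Delta$ with $t\in I$. By (4), the set $\Sigma$ of points of $\Delta$ with $t\in I$ and $\Psi_0\ge N(T_1)$ is compact. With $a$ from Lemma 6(b), maximize over $\Sigma$ the function

$$\Psi_\varepsilon=\Psi_0+\varepsilon P,\qquad P=\tfrac12e^{\lambda t}\big(|y-a(q)|^2+|y'-a(q)|^2\big).$$

For small $\varepsilon>0$, a maximum point satisfies $\Psi_0>N(T_1)$. It therefore has $t<T_1$ and is a local maximum relative to $\Delta$. The Hessian of $\Psi_\varepsilon$ in $(y,y')$ is positive definite. Lemma 7 and Lemma 6(b), (d) give $Z,Z'$ such that

$$\mathcal G^{Z,Z'}\Psi_0+\varepsilon\,\mathcal G^{Z,Z'}P\le C\varepsilon,\tag{8}$$

where $C$ depends on $\Sigma$ but not on $\varepsilon$.

On the other hand, (H.2) and the choice of $\lambda$ give

$$\mathcal G^{Z,Z'}\Psi_0\ge e^{\lambda t}\Big(\frac\lambda2|y-y'|^2-\langle y-y',f(q,y,Z)-f(q,y',Z')\rangle+\frac12|Z-Z'|^2\Big)+\eta\ge\eta.$$

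By (7), $\mathcal G^{Z,Z'}P\ge-C$ on $\Sigma$, uniformly in $Z,Z'$. Hence (8) implies $\eta\le2C\varepsilon$, which is false for small $\varepsilon$. $\square$

## 4. Proof of the existence theorem

We penalize the equation and take the upper limit of the graphs of the approximate solutions. This is a version for sets of the relaxed limits of G. Barles and B. Perthame [2].

### 4.1. Penalized backward equations

Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration, and let $X=X^{t,x}$ solve

$$X_s=x+\int_t^sb(r,X_r)\,dr+\int_t^s\sigma(r,X_r)\,dW_r.$$

Let $\theta_n(x,y,Z)\in[0,1]$ be smooth, compactly supported and equal to $1$ on the ball of radius $n$. Put $f_n=\theta_nP_n$, where $P_n$ is a polynomial map within $1/n$ of $f$ on $[0,T]\times\operatorname{supp}\theta_n$. Then $f_n$ is Lipschitz, $f_n\to f$ locally uniformly, $|f_n|\le1+|f|$, and

$$\langle y-y',f_n(q,y,Z)\rangle\le|y-y'|\big(1+|f(q,y',0)|+\gamma|y-y'|+L|Z|\big).\tag{9}$$

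Consider the equation

$$Y^n_s=h(X_T)+\int_s^T\big[f_n(r,X_r,Y^n_r,Z^n_r)-A_n(r,X_r,Y^n_r)\big]dr-\int_s^TZ^n_r\,dW_r.\tag{10}$$

Its generator is continuous, uniformly Lipschitz in $(y,Z)$, and of polynomial growth at $(y,Z)=0$, because $|A_n(q,0)|\le|g^*(q)|+n|g(q)|$. For such generators, the classical theory [16, 8, 15] gives a unique square integrable solution. The function $u_n(t,x)=Y_t^n$ is deterministic and continuous, and $Y^n_s=u_n(s,X_s)$. None of these facts requires a diagonal structure.

Put $R_s=Y^n_s-g(s,X_s)$. Monotonicity and (5) give $-\langle R,A_n(\cdot,Y^n)\rangle\le|R||g^*|$. Together with (9) and (H.4), this yields

$$2\langle R,f_n-A_n+(\partial_t+\mathcal L)g\rangle\le C|R|^2+\tfrac12|Z^n-\nabla g\,\sigma|^2+C(1+|X|^p).$$

Applying Itô's formula to $e^{Cs}|R_s|^2$, and enlarging $C$ and $p$, we obtain

$$|u_n(t,x)|^2+\mathbb E\int_t^T|Z^n_s|^2ds\le C(1+|x|^p),\tag{11}$$

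with constants independent of $n$.

Let $\mathcal G_n^Z$ be the operator $\mathcal G^Z$ with $f_n$ in place of $f$. Estimate (7) holds for it uniformly in $n$. Consequently, on compact sets where $\Phi_{yy}>0$, the functions $\min_Z\mathcal G_n^Z\Phi$ are uniformly bounded and converge uniformly to $\min_Z\mathcal G^Z\Phi$.

**Lemma 8.** *If a test function $\Phi$ has a local maximum relative to the graph of $u_n$ at $\zeta$, with $t<T$ and $\Phi_{yy}(\zeta)>0$, then*

$$\min_Z\mathcal G_n^Z\Phi(\zeta)+\langle A_n(\zeta),\Phi_y(\zeta)\rangle\le0.\tag{12}$$

**Proof.** Otherwise, the left side is positive on a small closed ball around $\zeta$, contained in $\{t<T\}$, in which $\zeta$ maximizes $\Phi$ on the graph. Let $\tau>t$ be the exit time of $(s,X_s,Y^n_s)$ from the interior of this ball. By Itô's formula,

$$0\ge\mathbb E\,\Phi(\tau,X_\tau,Y^n_\tau)-\Phi(\zeta)=\mathbb E\int_t^\tau\big(\mathcal G_n^{Z^n_s}\Phi+\langle A_n,\Phi_y\rangle\big)(s,X_s,Y^n_s)\,ds>0,$$

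a contradiction. $\square$

### 4.2. Passage to the limit

**Proof of Theorem 3.** Let $\Gamma$ be the set of all limits of sequences $(q_j,u_{n_j}(q_j))$ with $n_j\to\infty$. It is closed. By (11), it has polynomial growth and contains a point above every $q\in Q$.

*Step 1: if $(T,x_0,y_0)\in\Gamma$, then $y_0=h(x_0)$.*

Fix $w\in\operatorname{int}D(T,x_0)$ and $\delta>0$. Choose $B=[T-r,T]\times\bar B(x_0,r)$ so small that $B\times\{w\}\subset\mathcal O$ and $|h(x)-w|^2\le|h(x_0)-w|^2+\delta$ on $B$. By monotonicity, (5), (11) and Lemma 6(b),

$$\langle A_n(q,u_n(q)),u_n(q)-w\rangle\ge-C\qquad(q\in B,\ n\ge1).\tag{13}$$

Let $\Phi=|y-w|^2-\kappa|x-x_0|^2-\kappa'(T-t)$. Choose $\kappa$ so that $\Phi(q,u_n(q))<0$ when $|x-x_0|=r$. Then choose $\kappa'$ so that $\Phi(q,u_n(q))<0$ when $t=T-r$, and so that the left side of (12) is positive on the graph of $u_n$ over $B$. By (7), (11) and (13), both choices can be made independently of $n$.

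Since $\Phi(T,x_0,h(x_0))\ge0$, Lemma 8 shows that the maximum of $\Phi(q,u_n(q))$ over $B$ is attained at $t=T$. It is therefore at most $|h(x_0)-w|^2+\delta$. In the limit,

$$|y_0-w|^2\le|h(x_0)-w|^2+\delta.$$

Let $\delta\to0$ and $w\to h(x_0)$.

*Step 2: $\Gamma\subset\mathcal D$.*

Suppose that $(q_0,y_0)\in\Gamma$ and $y_0\notin D(q_0)$. By Step 1, $t_0<T$. Choose $e\in\mathbb R^k$ and $c\in\mathbb R$ with $\langle e,\cdot\rangle\le c$ on $D(q_0)$ and $\langle e,y_0\rangle=c+5$. Fix $w\in\operatorname{int}D(q_0)$, and let $B\subset\{t<T\}$ be a small closed ball of $Q$ around $q_0$ with $B\times\{w\}\subset\mathcal O$. Then (13) holds on $B$.

The points $J_n(q,u_n(q))\in D(q)$ are bounded for $q\in B$, since $|J_n(q,y)-w|\le|y-w|+|A_n(q,w)|/n$. As $\mathcal D$ is closed, we may shrink $B$ so that $\langle e,J_n(q,u_n(q))\rangle\le c+1$ on $B$ for all $n$.

Let $\Phi=\langle e,y\rangle+\varepsilon|y-w|^2-\kappa|q-q_0|^2$. Choose $\varepsilon>0$ with $\varepsilon|u_n-w|^2\le1$ on $B$, and $\kappa$ with $\Phi(q,u_n(q))<c$ on the relative boundary of $B$, for all $n$. For infinitely many $n$, the maximum of $\Phi(q,u_n(q))$ over $B$ is at least $c+4$. At a maximum point, $\langle e,u_n\rangle\ge c+3$, so $\langle e,A_n\rangle\ge2n$. Now (12), (7) and (13) give $2n\le C$, a contradiction.

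*Step 3: $\Gamma$ is a solution set.*

Let $\Phi$ and $\zeta$ be as in Definition 1, with a strict maximum. Choose $n_j\to\infty$ such that the graphs of $u_{n_j}$ contain points tending to $\zeta$. Let $\zeta_j$ maximize $\Phi$ on the intersection of the graph of $u_{n_j}$ with a small closed ball around $\zeta$. Every cluster point of $(\zeta_j)$ lies in $\Gamma$ and satisfies $\Phi\ge\Phi(\zeta)$. Hence $\zeta_j\to\zeta$, and (12) holds at $\zeta_j$ for large $j$. Passing to the limit with Lemma 6(c) gives (3).

*Step 4: conclusion.*

Apply Theorem 4 with $\Gamma'=\Gamma$ and $\delta=0$. It shows that $\Gamma$ is the graph of a function $u$. This function is locally bounded and has a closed graph, so it is continuous. It is therefore a viscosity solution. By the definition of $\Gamma$, we also have $u_n\to u$ locally uniformly. $\square$

### 4.3. Backward stochastic variational inequality

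Fix $(t,x)$ and consider, for $s\in[t,T]$,

$$Y_s+K_T-K_s=h(X_T)+\int_s^Tf(r,X_r,Y_r,Z_r)\,dr-\int_s^TZ_r\,dW_r,\qquad dK_s\in A(s,X_s,Y_s)\,ds.\tag{14}$$

A solution is a progressively measurable triple $(Y,Z,K)$ that satisfies the equation and the following conditions:

- $Y$ is continuous, $Y_s\in D(s,X_s)$, and $\mathbb E[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds]<\infty$.
- $K$ is continuous and of bounded variation, with $K_t=0$.
- Almost surely, the Lebesgue decomposition $dK=U\,ds+\nu\,d\mu$, with $\mu\ge0$ singular, satisfies $U_s\in A(s,X_s,Y_s)$ for $ds$-almost every $s$. For $\mu$-almost every $s$, we have $\langle\nu_s,Y_s-w\rangle\ge0$ for all $w\in D(s,X_s)$.

**Theorem 9.** *Under (H.1)–(H.4), equation (14) has a unique solution, and $Y_s=u(s,X_s)$. In particular, $u(t,x)=Y_t$.*

**Proof.** Two solutions satisfy $\langle Y-Y',dK-dK'\rangle\ge0$. Itô's formula for $e^{(2\gamma+L^2)s}|Y_s-Y'_s|^2$ gives $Y=Y'$, and then $Z=Z'$ and $K=K'$.

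For existence, the reduction to $E=\mathbb R^k$ is harmless: to undo it, add to $K$ the time integral of the $V^\perp$ component of $f$. Put

$$Y_s=u(s,X_s),\qquad K^n_s=\int_t^sA_n(r,X_r,Y^n_r)\,dr.$$

Almost surely, $Y^n\to Y$ uniformly. For $R>|x|$, let $\tau_R$ be the exit time of $X$ from the ball of radius $R$, capped at $T$.

We bound the variation of $K^n$ by the usual interior point argument, as in [10]. By Lemma 6(b) and (5), there are $\rho,M>0$ such that $|A_n(q,a(q)+\rho e)|\le M$ for $q\in[0,T]\times\bar B(0,R)$ and $|e|\le1$. For these $q$, monotonicity gives

$$\rho|A_n(q,y)|\le\langle A_n(q,y),y-a(q)\rangle+M(|y-a(q)|+\rho).$$

Itô's formula for $|Y^n_s-a(s,X_s)|^2$ and (11) now imply

$$\sup_n\mathbb E\int_t^{\tau_R}\big(|A_n(s,X_s,Y_s^n)|+|f_n(s,X_s,Y_s^n,Z_s^n)|\big)\,ds<\infty.\tag{15}$$

Let $\delta_{n,l}$ be the maximum of $|u_n-u_l|$ on $[0,T]\times\bar B(0,R)$. Itô's formula for $|Y^n-Y^l|^2$ and (15) give

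$$\mathbb E\int_t^{\tau_R}|Z^n_s-Z^l_s|^2ds\le\delta_{n,l}^2+C_R\,\delta_{n,l}\to0.$$

Almost surely, $\tau_R=T$ for large $R$. So, along a subsequence and almost surely, $Z^n$ converges in $L^2(t,T)$ to some $Z$, and the stochastic integrals converge uniformly. By (11) and Fatou's lemma, $Z$ is square integrable. The terms $f_n$ converge in $L^1(t,T)$, by their locally uniform convergence and linear growth in $Z$. Hence $K^n\to K$ uniformly, and the equation in (14) holds.

By (15) and Fatou's lemma, almost every path has a further subsequence along which the variations of $K^n$ are bounded. In particular, $K$ has bounded variation. Fix such a path and subsequence. For $\xi\in\mathbb Q^k$, put $w_s=J_1(s,X_s,\xi)$ and $w_s^*=\xi-w_s$. Since $A_n(s,X_s,w_s+w_s^*/n)=w_s^*$, we have

$$\langle Y^n-w-w^*/n,\ dK^n-w^*ds\rangle\ge0.$$

In the limit, $\langle Y-w,dK-w^*ds\rangle$ is a nonnegative measure. So are its absolutely continuous and singular parts:

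$$\langle Y_s-w_s,U_s-w^*_s\rangle\ge0\quad ds\text{-a.e.},\qquad\langle Y_s-w_s,\nu_s\rangle\ge0\quad\mu\text{-a.e.}$$

As $\xi$ varies, the pairs $(w_s,w_s^*)$ are dense in the graph of $A(s,X_s,\cdot)$. The condition on $\nu$ follows, and the condition on $U$ follows by maximality. $\square$

## 5. Connection with the earlier notions of solution

We now prove Proposition 2. We use freely the equivalence between parabolic semijets and $C^{1,2}$ test functions [9, Chapter V].

**Proof of (a).** Put $y^*=(\partial_t+\mathcal L_t)u+f(q,u,\nabla u\,\sigma)$. At a local maximum of $\Phi(q,u(q))$ with $t<T$, the chain rule gives

$$0\ge(\partial_t+\mathcal L_t)[\Phi(q,u(q))]=\mathcal G^{\nabla u\,\sigma}\Phi+\langle y^*,\Phi_y\rangle.\tag{16}$$

If $y^*\in A(q,u(q))$, then (3) follows from (2).

Conversely, $\Phi=\langle z,y-u(q)\rangle+\frac\kappa2|y-u(q)|^2$ vanishes on the graph of $u$. There it satisfies

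$$\mathcal G^Z\Phi\ge-\langle y^*,z\rangle-L|z||Z-\nabla u\,\sigma|+\frac\kappa2|Z-\nabla u\,\sigma|^2\ge-\langle y^*,z\rangle-\frac{L^2|z|^2}{2\kappa}.$$

Letting $\kappa\to\infty$ in (3) gives $A_-(q,u(q);z)\le\langle y^*,z\rangle$ for every $z$. If $v^*\in A(q,v)$, then (2) and Lemma 6(d), with $\varepsilon\to0$, give $\langle y^*-v^*,u(q)-v\rangle\ge0$. By maximality, $y^*\in A(q,u(q))$. $\square$

The other two parts use the following lemma.

**Lemma 10.** *Let $u$ be continuous, and let $\Phi(q,u(q))$ have a local maximum at $q_0$. Suppose that $\Phi_{yy}>0$ at $\zeta_0=(q_0,u(q_0))$. Put $z=\Phi_y$ and $Z=-\Phi_{yy}^{-1}\Phi_{yx}\sigma$, evaluated at $\zeta_0$. Then there are $\psi_\delta\in C^{1,2}$ such that $\langle u,z\rangle-\psi_\delta$ has a local maximum at $q_0$ and*

$$\lim_{\delta\to0}(\partial_t+\mathcal L_t)\psi_\delta(q_0)=-\mathcal G^Z\Phi(\zeta_0)-\langle f(\zeta_0,Z),z\rangle.$$

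**Proof.** Write $\xi=x-x_0$ and $\eta=u(q)-u(q_0)$. Let $\delta>0$ be so small that $H=\Phi_{yy}-\delta I>0$. Taylor's formula and the continuity of $u$ give

$$\Phi_t(t-t_0)+\langle\Phi_x,\xi\rangle+\langle z,\eta\rangle+\tfrac12\langle\Phi_{xx}\xi,\xi\rangle+\langle\Phi_{yx}\xi,\eta\rangle+\tfrac12\langle H\eta,\eta\rangle\le o(|t-t_0|+|\xi|^2).$$

The sum of the last two terms on the left is at least $-\frac12\langle\Phi_{xy}H^{-1}\Phi_{yx}\xi,\xi\rangle$. Thus

$$\big(-\Phi_t,\ -\Phi_x,\ -\Phi_{xx}+\Phi_{xy}H^{-1}\Phi_{yx}\big)$$

belongs to the parabolic superjet of $\langle u,z\rangle$ at $q_0$. Let $\psi_\delta$ realize this triple. The stated limit follows by substituting $Z$ into $\mathcal G^Z\Phi$. $\square$

**Proof of (b).** Here $D=\overline{\operatorname{Dom}\varphi}$. Set

$$\varphi'_-(v;z)=\sup_{s>0}\frac{\varphi(v)-\varphi(v-sz)}s,\qquad\varphi'_*(y;z)=\liminf_{v\to y,\ v\in\operatorname{Dom}\partial\varphi}\varphi'_-(v;z).$$

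Definition 4 of [14] requires that

$$(\partial_t+\mathcal L_t)\psi(q_0)+\langle f(q_0,u(q_0)),z\rangle\ge\varphi'_*(u(q_0);z)\tag{17}$$

whenever $z\in\mathbb R^k$ and $\langle u,z\rangle-\psi$ has a local maximum at $q_0$ with $t_0<T$. For $z\notin V$, the right side is $-\infty$. So this definition is also unaffected by the reduction to $E=\mathbb R^k$.

Let $w=y-sz\in\operatorname{int}D$ and $w^*\in\partial\varphi(w)$. Since $\varphi$ is l.s.c. at $y$ and continuous at $w$,

$$\varphi'_*(y;z)\ge\frac{\varphi(y)-\varphi(w)}s\ge\langle w^*,z\rangle.$$

Hence $\varphi'_*\ge A_-$, and (17) implies (3) by Lemma 10.

Conversely, assume (3), and take $z,\psi,q_0$ as in (17), with a strict maximum. Put $y_0=u(q_0)$ and fix a real number $m<\varphi'_*(y_0;z)$; if there is none, (17) is trivial. For some $r>0$,

$$\langle v^*,z\rangle\ge\varphi'_-(v;z)\ge m\qquad\text{if }v^*\in\partial\varphi(v),\ |v-y_0|<3r.\tag{18}$$

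We first show that

$$v-sz\in D\qquad\text{if }v\in D,\ |v-y_0|<r,\ s>0,\ s|z|\le r.\tag{19}$$

The Moreau envelopes $\varphi_n$ increase to $\varphi$ and have gradient $A_n$, and $J_nv\to v$ for $v\in D$ [4]. For large $n$, the map $J_n$ sends the segment $[v-sz,v]$ into $B(y_0,3r)$. By (5) and (18), $\varphi_n(v-sz)\le\varphi_n(v)-ms$. This proves (19) for $v\in\operatorname{Dom}\varphi$, and the general case follows by density.

Fix $a\in\operatorname{int}D$ and $a^*\in\partial\varphi(a)$. For $v$ as in (19), put $z_\varepsilon=z+\varepsilon(v-a)$. For small $s>0$, (19) gives

$$w:=v-sz_\varepsilon=(1-s\varepsilon)\Big(v-\frac{sz}{1-s\varepsilon}\Big)+s\varepsilon a\in\operatorname{int}D.$$

For $w^*\in\partial\varphi(w)$, (18) and monotonicity yield

$$(1-s\varepsilon)\langle w^*,z_\varepsilon\rangle=\langle w^*,z\rangle+\varepsilon\langle w^*,w-a\rangle\ge m+\varepsilon\langle a^*,w-a\rangle.$$

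Letting $s\to0$, we get $A_-(v;z_\varepsilon)\ge m+\varepsilon\langle a^*,v-a\rangle$.

The function

$$\Phi_\varepsilon=\langle z,y\rangle-\psi(q)+\frac\varepsilon2|y-a|^2\tag{20}$$

has local maxima on the graph of $u$ above points $q_\varepsilon\to q_0$. At these points, with $v=u(q_\varepsilon)$, inequality (3) gives

$$(\partial_t+\mathcal L_t)\psi(q_\varepsilon)+\langle f(q_\varepsilon,v),z_\varepsilon\rangle\ge m-C\varepsilon.$$

Letting $\varepsilon\to0$ and then $m\uparrow\varphi'_*(y_0;z)$ proves (17). $\square$

**Proof of (c).** Now $A_-=0$. Assume first that $u$ satisfies Definition 1. For $\Phi$ and $\zeta$ as in that definition, we claim that some $Z$ satisfies both

$$\mathcal G^Z\Phi(\zeta)\le0\qquad\text{and}\qquad\sigma^*\Phi_x+Z^*\Phi_y=0.\tag{21}$$

Indeed, applying (3) to $\Phi+\frac\kappa2(\Phi-\Phi(\zeta))^2$ gives $Z_\kappa$ with

$$\mathcal G^{Z_\kappa}\Phi+\frac\kappa2|\sigma^*\Phi_x+Z_\kappa^*\Phi_y|^2\le0.$$

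These matrices are bounded by (7), and any cluster point as $\kappa\to\infty$ satisfies (21).

Let $u_i-\psi$ have a strict local maximum at $q_0$. Apply (21) to the function (20), with $z$ the $i$-th basis vector and $a=0$. At points $q_\varepsilon\to q_0$, we obtain $Z_\varepsilon$ whose $i$-th row is $\nabla\psi\,\sigma+O(\varepsilon|Z_\varepsilon|)$ and which satisfies

$$\frac\varepsilon2|Z_\varepsilon|^2\le(\partial_t+\mathcal L_t)\psi+f_i(q_\varepsilon,u,Z_\varepsilon)+\varepsilon\langle f(q_\varepsilon,u,Z_\varepsilon),u\rangle\le C(1+\varepsilon|Z_\varepsilon|).$$

Hence $\varepsilon|Z_\varepsilon|\to0$. In the limit we get the subsolution inequality for $u_i$. The supersolution inequality is symmetric.

Conversely, suppose that each $u_i$ solves its equation in the usual sense. We show that its graph is a solution set for the scalar generator $(q,Z_i)\mapsto f_i(q,u(q),Z_i)$. Let $\Phi$ be a scalar test function as in Definition 1, with maximum above $q_0$.

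If $\Phi_y=0$, the functions $\psi_\delta$ of Lemma 10 have a local minimum at $q_0$. So $(\partial_t+\mathcal L_t)\psi_\delta(q_0)\ge0$, and that lemma gives $\mathcal G^Z\Phi\le0$.

If $\Phi_y\ne0$, the level set of $\Phi$ through the contact point is locally the graph of some $\psi\in C^{1,2}$. The function $u_i-\psi$ has a local maximum if $\Phi_y>0$, and a local minimum if $\Phi_y<0$. Since $\Phi(q,\psi(q))$ is constant, the chain rule in (16) gives

$$\mathcal G^{\nabla\psi\,\sigma}\Phi=-\Phi_y\big[(\partial_t+\mathcal L_t)\psi+f_i(q_0,u(q_0),\nabla\psi\,\sigma)\big]\le0.$$

Finally, smooth test functions suffice in Definition 1. By Lemma 7 and induction on $j$, the graph of $(u_1,\dots,u_j)$ is therefore a solution set for the generator $(f_i(q,u(q),Z_i))_{i\le j}$. For $j=k$, this generator agrees with $f$ on the graph of $u$. $\square$
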